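\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\sA}{{\mathcal A}}
\newcommand{\sB}{{\mathcal B}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\sU}{{\mathcal U}}
\newcommand{\bS}{{\mathbf S}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
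\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{principle}[theorem]{Balancing principle}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{O'Grady's conjecture on twisted K3 surfaces and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
O'Grady's conjecture, now a theorem of Voisin and Shen--Yin--Zhao, bounds the second Chern class of a complex on a $K3$ surface in terms of its deformations. We prove it on twisted $K3$ surfaces of any Picard number when the order of the Brauer class is prime to the degree of some polarization. For an arbitrary Brauer class we prove it under an explicit divisibility condition on the rank. The corresponding moduli spaces then satisfy Voisin's conjecture on algebraically coisotropic subvarieties in every codimension.
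\end{abstract}

\subjclass[2020]{14C25, 14J28, 14J42 (primary), 14F22.}
\keywords{zero-cycles, twisted sheaves, coisotropic subvarieties.}

\maketitle

\section{Introduction}\label{s:intro}

Let $M$ be a complex projective hyperk\"ahler manifold of dimension $2n$. A subvariety of $M$ is \emph{constant cycle} if all its points are rationally equivalent in $M$. Voisin \cite[Conjecture 0.4]{Voi16} conjectured that for each $i\leq n$ there is a subvariety of codimension $i$ swept out by $i$-dimensional constant cycle subvarieties. Such a subvariety is algebraically coisotropic \cite[Theorem 0.7]{Voi16}. We call this statement \emph{Voisin's conjecture in codimension $i$}.

For moduli spaces of sheaves on a projective $K3$ surface $X$, the conjecture is governed by zero-cycles on $X$. Let $o_X$ be the Beauville--Voisin class \cite{BV04} and put
\[
A(X)=\CH_0(X)_\Q/\Q\, o_X,\qquad \bS_d=\{[x_1]+\dots+[x_d] : x_1,\dots,x_d\in X\}\subset A(X).
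\]
For a complex $E$, let $c(E)\in A(X)$ be the class of $-\ch_2(E)$, or equivalently of $c_2(E)$, and let $d(E)=\frac12\dim\Ext^1(E,E)$. O'Grady \cite{OG13} introduced the filtration $\bS_\bullet$ and conjectured, for stable sheaves, that
\begin{equation}\label{eq:OG}
c(E)\in \bS_{d(E)}.
\end{equation}
After work of Huybrechts \cite{Huy10} on spherical objects, \eqref{eq:OG} was proved by Voisin \cite{Voi15} for simple vector bundles and by Shen--Yin--Zhao \cite{SYZ20} for all complexes. Together with a theorem of Marian--Zhao \cite{MZ20}, it gives Voisin's conjecture for moduli spaces of stable objects in $D^b(X)$.

Both questions make sense for sheaves twisted by a class $\alpha\in\Br(X)$. The twisted theory was set up by Chen--Li--Zhang--Zhang \cite{CLZZ}, and Li--Li \cite{LL26} showed that its distinguished zero-cycle is again $o_X$; see also \cite{Maz26} for double EPW quartics. The difficulty is that Voisin's proof uses maps from $\sO_X$, and a twisted category may have no rigid object at all. The substitute used so far is a twisted bundle whose rank is the order of $\alpha$ and which lies on a constant cycle Lagrangian of its moduli space. The comparison of filtrations in \cite[Corollary 1.3]{LL26} is conditional on the existence of such a bundle, which is obtained there when $\rho(X)\geq4$ or when $\alpha$ has order at most two \cite[Remark 1.4]{LL26}. On a very general polarized $K3$ surface, this leaves out all classes of order at least three.

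Here we allow auxiliary sheaves of any rank, and we keep track of how far they are from moving in a Lagrangian family.

\begin{definition}
A \emph{family} is an integral, locally closed substack $\sE$ of finite type of the stack of coherent $\alpha$-twisted sheaves on $X$. If $v$ is the Mukai vector of its members, its \emph{defect} is
\[
\delta(\sE)=\tfrac12 v^2-\dim\sE .
\]
The family is \emph{constant} if all its members have the same class $c(\sE)\in A(X)$. It is \emph{Lagrangian} if it is constant and has defect zero.
\end{definition}

Dimensions are those of stacks. Thus a single sheaf $E$ is a constant family of dimension $-\dim\Hom(E,E)$ and defect $d(E)$. Our main tool says that defects can be added up as soon as the ranks cancel.

\begin{principle}\label{principle}
Let $\sE_1,\dots,\sE_k$ be constant families and let $\varepsilon_1,\dots,\varepsilon_k$ be signs such that $\sum\varepsilon_j\rk\sE_j=0$. If $\delta\geq0$ is an integer with $\sum\delta(\sE_j)\leq\delta$, then $\sum\varepsilon_j\,c(\sE_j)\in\bS_\delta$.
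\end{principle}

To prove \eqref{eq:OG} we will therefore cancel the rank of $E$ against ranks of Lagrangian families. The ranks that we can reach are described by the following integer.

\begin{definition}\label{def:m}
Let $\alpha\in\Br(X)$ have order $r$. A \emph{lift} of $\alpha$ is a class $\xi\in H^2(X,\Z)$ such that $\xi/r$ is a $B$-field for $\alpha$. Let $g(\xi)$ be the greatest common divisor of $r$ and of the numbers $\xi\cdot D$ with $D\in\NS(X)$. We set
\[
m(\alpha)=\gcd_{\xi}\ \frac{g(\xi)}{\gcd\big(g(\xi),\,\xi^2/2\big)},
\]
where $\xi$ runs over all lifts of $\alpha$.
\end{definition}

If $\xi$ is a lift, so is $\xi+D$ for every $D\in\NS(X)$. Hence $m(\alpha)$ divides $r$ and every intersection number of two divisors on $X$. In particular
\[
m(\alpha)=1\quad\text{whenever $r$ is prime to $H^2$ for some polarization $H$.}
\]
Even at primes dividing the degree this is the usual situation: if $r$ is prime, then $m(\alpha)=1$ unless every lift is orthogonal to $\NS(X)$ modulo $r$ and has $\xi^2/2\not\equiv0\pmod r$.

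\begin{theorem}\label{thm:OG}
Let $X$ be a projective $K3$ surface and let $\alpha\in\Br(X)$ have order $r$. Then $c(E)\in\bS_{d(E)}$ for every $E\in D^b(X,\alpha)$ whose rank is divisible by $m(\alpha)r$. If $m(\alpha)=1$, this holds for all objects of $D^b(X,\alpha)$.
\end{theorem}

By a \emph{moduli space} on $(X,\alpha)$ we mean a space $M$ of stable objects with primitive Mukai vector $v$, where $v^2=2n-2\geq0$, for a generic polarization or a generic Bridgeland stability condition in the distinguished component. It is a projective hyperk\"ahler manifold of dimension $2n$ \cite{Yos06,BM14}.

\begin{theorem}\label{thm:voisin}
Let $M$ be a moduli space of dimension $2n$ on $(X,\alpha)$ with Mukai vector $v$.
\begin{enumerate}
\item If $m(\alpha)=1$, or more generally if $m(\alpha)r$ divides $\rk v$, then Voisin's conjecture holds for $M$ in every codimension $i\leq n$.
\item For arbitrary $\alpha$ and $v$, it holds in every codimension $i\leq n-(m(\alpha)-1)r$.
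\end{enumerate}
\end{theorem}

The same argument settles, for the spaces in (1), Voisin's conjecture on surface decompositions \cite{Voi22a} and O'Grady's question on Lagrangian coverings (see \cite{Voi22b}).

\begin{theorem}\label{thm:surface}
Let $M$ be as in Theorem \ref{thm:voisin}(1). There are a smooth projective variety $R$ and generically finite surjective morphisms $p\colon R\to M$ and $q=(q_1,\dots,q_n)\colon R\to X^n$ such that $p^*\sigma_M=\sum q_j^*\sigma_X$ for suitable symplectic forms $\sigma_M$ and $\sigma_X$. In particular $M$ is covered by Lagrangian subvarieties.
\end{theorem}

Finally, the comparison between the filtrations of Voisin and Shen--Yin--Zhao becomes unconditional.

\begin{corollary}\label{cor:filtrations}
Assume $m(\alpha)=1$ and let $M$ be a moduli space of dimension $2n$ on $(X,\alpha)$. For $0\leq i\leq n$, the points whose rational equivalence orbit has dimension at least $n-i$ span the same subspace of $\CH_0(M)_\Q$ as the points $E$ with $c(E)\in\bS_i$.
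\end{corollary}

We do not settle every case. When $m(\alpha)>1$ and the rank is not divisible by $m(\alpha)r$, we do not prove \eqref{eq:OG}, and we obtain Voisin's conjecture only in the range of Theorem \ref{thm:voisin}(2). Remark \ref{rem:limit} shows where the method stops.

\section{Balancing}\label{s:balancing}

We fix $(X,\alpha)$, an ample divisor $H$, and an $\alpha$-twisted vector bundle $W$ of rank $w>0$. We use the Chern character
\[
\ch(E)=\ch(E\otimes W^\vee)\big/\sqrt{\ch(W\otimes W^\vee)}\ \in\ \CH^*(X)_\Q .
\]
It is injective on $K_0(X,\alpha)_\Q$, since $[W\otimes W^\vee]$ is a unit in $K_0(X)_\Q$. Changing $W$ multiplies it by the exponential of a $\Q$-divisor. Products of divisors are multiples of $o_X$ \cite{BV04}, so the class $c(E)$ of $-\ch_2(E)$ in $A(X)$ does not depend on $W$. It is additive, and it is unchanged when $E$ is tensored by a line bundle. For a bundle we have $2\rk(E)\,c(E)=c_2(E\otimes E^\vee)$ in $A(X)$.

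For a lift $\xi$ of $\alpha$, the Mukai vector identifies the numerical Grothendieck group of $(X,\alpha)$ with
\begin{equation}\label{eq:lattice}
\Z\,(r,\xi,0)\ \oplus\ \{(0,D,s): D\in\NS(X),\ s\in\Z\}\ \subset\ H^*(X,\Z),
\end{equation}
see \cite{HS05,Yos06}. The first coordinate is the rank, so every rank is divisible by $r$. The pairing is $\langle(a,\eta,s),(a',\eta',s')\rangle=\eta\cdot\eta'-as'-a's$, and $\chi(E,F)=-\langle v(E),v(F)\rangle$.

The sets $\bS_d$ increase with $d$, and $\bS_0=\{0\}$. They are stable under multiplication by $\Q$ (cf.\ \cite{OG13}). Indeed, each point of $X$ lies on a curve of geometric genus at most one. This curve contains a point of class $o_X$, so its image in $A(X)$ is a divisible subgroup contained in $\bS_1$. We also recall that $\CH_0(X)$ is torsion free by Roitman's theorem. We need two further known results.

\begin{theorem}[{\cite[Theorem 2.1 and Lemma 2.3]{Voi15}}]\label{thm:orbit}
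Let $k>\delta\geq0$. If a subvariety of $X^{(k)}$ of dimension at least $k-\delta$ parametrizes rationally equivalent cycles on $X$, then their class lies in $\bS_\delta$. Moreover, the union of the constant cycle curves is Zariski dense in $X$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2, Lemma 4.1 and Section 4.4]{LL26}}]\label{thm:LL}
There is a two-dimensional moduli space of stable $\alpha$-twisted vector bundles on $X$ containing a rational curve whose members $B$ satisfy $c_2(B\otimes B^\vee)\in\Q\,o_X$.
\end{theorem}

These bundles have isotropic Mukai vector and form a $\mathbb G_m$-gerbe over a curve. They therefore give a Lagrangian family $\sB$ of vector bundles with $c(\sB)=0$, which we fix from now on.

We start with sheaves supported on curves, where the twist can be removed by taking a determinant.

\begin{lemma}\label{lem:curves}
Let $\sA$ be a constant family whose members are twisted line bundles on smooth connected curves in $X$. If $\delta\geq0$ and $\delta(\sA)\leq\delta$, then $c(\sA)\in\bS_\delta$.
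\end{lemma}

\begin{proof}
Let $g$ be the genus of the curves, so that the Mukai vector has square $2g-2$. The members of $\sA$ are simple, hence $\sA$ is a $\mathbb G_m$-gerbe over an algebraic space of dimension $g-\delta(\sA)$. An \'etale chart gives a variety $T$ with $\dim T\geq g-\delta$ and a flat family $(A_t)_{t\in T}$ of members of $\sA$ in which each isomorphism class occurs finitely often.

Let $\iota\colon C_t\hookrightarrow X$ be the support of $A_t$ and put $L_t=\det(A_t\otimes W^\vee|_{C_t})$. This is an untwisted line bundle on $C_t$. By Grothendieck--Riemann--Roch,
\[
\ch_2(A_t)=\tfrac1w\,\iota_*c_1(L_t)-\tfrac12\, C_t^2,\qquad\text{so}\qquad \iota_*c_1(L_t)=-w\,c(\sA)\ \text{ in }A(X).
\]
Two twisted line bundles on the same curve differ by a line bundle $P$, and their determinants differ by $P^{\otimes w}$. Thus $t\mapsto(C_t,L_t)$ is finite-to-one.

After tensoring with a multiple of $H$ we may assume that $k=\deg L_t>\max(2g,\delta)$. The pairs $(t,Z)$, where $Z\in|L_t|$ is reduced, form a variety of dimension $\dim T+k-g\geq k-\delta$. Since $k>C_t^2$, the set $Z\subset X$ determines $C_t$, and then $L_t$. So the cycles $Z$ fill a subset of $X^{(k)}$ of dimension at least $k-\delta$. They have the same degree and the same class in $A(X)$, hence they are rationally equivalent. Theorem \ref{thm:orbit} gives $-w\,c(\sA)\in\bS_\delta$, and therefore $c(\sA)\in\bS_\delta$.
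\end{proof}

For two families we write $\sF\ll\sG$ if the members of $\sF$ are locally free and, for all $F\in\sF$ and $G\in\sG$, the untwisted sheaf $F^\vee\otimes G$ is globally generated and has no higher cohomology. Serre duality then gives
\begin{equation}\label{eq:vanishing}
\Hom(G,F)=\Ext^1(G,F)=0\qquad\text{for all }F\in\sF,\ G\in\sG.
\end{equation}
Families are bounded. Hence, if $\sF$ consists of bundles, then $\sF(-kH)\ll\sG$ for all large $k$. Twisting by $H$ changes neither the rank, nor the defect, nor the class $c$.

If $\sF\ll\sG$, the triples $(F,G,\varphi)$ with $\varphi\in\Hom(F,G)$ form a vector bundle $\sH$ over $\sF\times\sG$. The image of an irreducible stack of finite type in the stack of twisted sheaves contains a dense family. This is what we mean below by the family of sums, kernels or cokernels.

\begin{lemma}\label{lem:additive}
Let $\sF\ll\sG$. Each of the following families has defect $\delta(\sF)+\delta(\sG)$:
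\begin{enumerate}
\item the family of the sums $F\oplus G$;
\item the family of the cokernels of $\varphi$, if the general $\varphi$ in $\sH$ is injective;
\item the family of the kernels of $\varphi$, if the general $\varphi$ in $\sH$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $u$ and $v$ be the Mukai vectors of $\sF$ and $\sG$, so that $\dim\Hom(F,G)=-\langle u,v\rangle$.

(1) By \eqref{eq:vanishing}, every isomorphism $F\oplus G\to F'\oplus G'$ is triangular. So the sum determines both summands, and $\Aut(F)\times\Aut(G)$ has codimension $-\langle u,v\rangle$ in $\Aut(F\oplus G)$. This is the dimension of the fibres of the sum map. The family of sums therefore has dimension $\dim\sF+\dim\sG+\langle u,v\rangle$, and its Mukai vector is $u+v$. The formula follows.

(2) Let $\varphi\colon F\to G$ and $\varphi'\colon F'\to G'$ be injective. By \eqref{eq:vanishing}, a morphism between their cokernels lifts uniquely to a morphism $G\to G'$, which restricts to a morphism $F\to F'$. So isomorphisms of cokernels correspond bijectively to isomorphisms of triples. The cokernels form a flat family over an open substack of $\sH$, and hence the family of cokernels has dimension
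\[
\dim\sH=\dim\sF+\dim\sG-\langle u,v\rangle .
\]
Its Mukai vector is $v-u$, and the formula follows.

(3) If $\varphi$ and $\varphi'$ are surjective, \eqref{eq:vanishing} shows that a morphism between their kernels extends uniquely to a morphism $F\to F'$, which induces a morphism $G\to G'$. We conclude as in (2).
\end{proof}

The last step of the next proof is a version for curves of Voisin's use of degeneracy loci in \cite{Voi15}.

\begin{proof}[Proof of the Balancing principle \ref{principle}]
We first reduce to vector bundles. Let $\sE$ be a constant family. Choose $a$ such that $\sB(-a'H)\ll\sE$ and $\sB(-a'H)\ll\sB$ for all $a'\geq a$. For $N\geq1$ let $\sF_N$ be the family of the sums
\[
B_1(-aH)\oplus B_2(-2aH)\oplus\dots\oplus B_N(-NaH),\qquad B_j\in\sB .
\]
By Lemma \ref{lem:additive}(1) it is Lagrangian. Moreover $c(\sF_N)=0$ and $\sF_N\ll\sE$.

Fix $E\in\sE$ and $B\in\sB$. For each $j\geq1$, the images of the morphisms $B(-jaH)\to E$ generate $E$. So we can choose one morphism for each $j$ in such a way that the sum of the images grows until it is $E$, and by noetherianity this takes finitely many steps. Surjectivity is an open condition, hence for large $N$ the general morphism from a member of $\sF_N$ to a member of $\sE$ is surjective with nonzero kernel. By Lemma \ref{lem:additive}(3), the kernels form a constant family with defect $\delta(\sE)$ and class $-c(\sE)$. We repeat this once. Second syzygies on a smooth surface are locally free, so we obtain a constant family of vector bundles with defect $\delta(\sE)$, class $c(\sE)$, and rank congruent to $\rk\sE$ modulo $\rk\sB$.

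Replace each $\sE_j$ in this way. Then add copies of $\sB$ with suitable signs, so that the ranks cancel again and both signs occur. Neither $\sum\delta(\sE_j)$ nor $\sum\varepsilon_jc(\sE_j)$ has changed. After twisting by multiples of $H$, Lemma \ref{lem:additive}(1) assembles the families with $\varepsilon_j=-1$ into one constant family of bundles $\sF$, and those with $\varepsilon_j=1$ into another one, $\sG$. We have
\[
\rk\sF=\rk\sG>0,\qquad \delta(\sF)+\delta(\sG)\leq\delta,\qquad c(\sG)-c(\sF)=\sum\varepsilon_jc(\sE_j).
\]
Twisting $\sF$ further, we may assume that $\sF\ll\sG$ and that the untwisted line bundle $\det G\otimes\det F^\vee$ is ample.

For $F\in\sF$ and $G\in\sG$, the evaluation map from $X\times\Hom(F,G)$ to the total space of $F^\vee\otimes G$ is smooth. The determinantal hypersurface in a space of square matrices is smooth away from the matrices of corank at least two, which have codimension four. By generic smoothness, the determinant of a general $\varphi\colon F\to G$ cuts out a smooth curve, along which $\varphi$ has corank one. This curve is ample, hence nonempty and connected. So $\varphi$ is injective and its cokernel is a twisted line bundle on a smooth connected curve. By Lemma \ref{lem:additive}(2), these cokernels form a constant family of defect at most $\delta$ and class $c(\sG)-c(\sF)$. Lemma \ref{lem:curves} finishes the proof.
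\end{proof}

\begin{corollary}\label{cor:zero}
Every Lagrangian family $\sL$ has $c(\sL)=0$.
\end{corollary}

\begin{proof}
Balance $\rk\sB$ copies of $\sL$ against $\rk\sL$ copies of $\sB$. This gives $(\rk\sB)\,c(\sL)\in\bS_0=\{0\}$.
\end{proof}

We now produce Lagrangian families. They are Fourier--Mukai transforms of torsion multisections of Jacobian fibrations. The use of such multisections as constant cycle Lagrangians is due to Lin \cite{Lin20}, and Mukai vectors orthogonal to an isotropic vector are also used in \cite[Proposition 4.3]{CLZZ}.

\begin{proposition}\label{prop:supply}
Let $f$ be an isotropic Mukai vector of positive rank on $(X,\alpha)$. Every Mukai vector orthogonal to $f$ is an integral linear combination of Mukai vectors of Lagrangian families.
\end{proposition}

\begin{proof}
We may assume that $f$ is primitive. By \cite[Theorems 3.16 and 4.3]{Yos06}, the moduli space $X'$ of stable twisted sheaves with Mukai vector $f$, for a general polarization, is a projective $K3$ surface. Moreover, the universal twisted sheaf $\sP$ defines an equivalence
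\[
\Phi\colon D^b(X',\alpha')\longrightarrow D^b(X,\alpha)
\]
for some $\alpha'\in\Br(X')$. It sends the class of a point to $f$, so it identifies the classes of rank zero on $(X',\alpha')$ with $f^\perp$.

Let $D$ be a very ample divisor on $X'$, and let $W'$ be an $\alpha'$-twisted bundle of rank $w'>0$. By Tsen's theorem every smooth curve $C\in|D|$ carries $\alpha'$-twisted line bundles, and all Mukai vectors $(0,D,s)$ occur. Fix $s$. For a twisted line bundle $A$ on $C$ with this vector, put $L_A=\det(A\otimes W'^\vee|_C)$, and let $k$ be its degree. Consider the closed condition
\begin{equation}\label{eq:torsion}
L_A^{\otimes D^2}\simeq\sO_C(kD).
\end{equation}
The two sides have the same degree, and multiplication by $w'D^2$ is an isogeny of the Jacobian of $C$. So on each $C$ the set of solutions of \eqref{eq:torsion} is finite and nonempty. Let $\sA$ be a component of the stack of solutions which dominates $|D|$. It has dimension $\dim|D|-1=D^2/2$, hence defect zero. By \eqref{eq:torsion} and the formula for $\ch_2$ in the proof of Lemma \ref{lem:curves}, all its members have the same Chern character. They therefore have the same class in $K_0(X',\alpha')_\Q$.

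The sheaf $\sP$ is flat over $X'$. By relative Serre vanishing, for all large $j$ the complexes $\Phi(A(jD))$ with $A\in\sA$ are sheaves, and so they vary in a flat family. As $\Phi$ is an equivalence, this family has defect zero. Its members have the same class in $K_0(X,\alpha)_\Q$, so it is Lagrangian. Its Mukai vector is the image of $(0,D,s+jD^2)$.

Letting $s$ run through the residues modulo $D^2$, we obtain the image of $(0,D,s)$ for all large $s$. As $D$ varies, these vectors generate the group of classes of rank zero.
\end{proof}

We prove Theorem \ref{thm:OG} in a slightly stronger form, which is needed in the next section.

\begin{proposition}\label{prop:several}
Let $E_1,\dots,E_k\in D^b(X,\alpha)$ and assume that $m(\alpha)r$ divides $\sum\rk E_j$. Then $\sum c(E_j)\in\bS_d$, where $d=\sum d(E_j)$.
\end{proposition}

\begin{proof}
Let $I\subset\Z$ be the subgroup generated by the ranks of the Lagrangian families. We claim that $m(\alpha)r\in I$. Take a lift $\xi$ of $\alpha$. The vector $f=(2r^2,2r\xi,\xi^2)$ belongs to the lattice \eqref{eq:lattice} and is isotropic. For $u=a(r,\xi,0)+(0,D,s)$ we compute
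\[
\langle f,u\rangle=2r\Big(a\,\frac{\xi^2}{2}+\xi\cdot D-rs\Big).
\]
The numbers $\xi\cdot D-rs$ are exactly the multiples of $g(\xi)$. So for $a=g(\xi)/\gcd(g(\xi),\xi^2/2)$ there is a vector of rank $ar$ in $f^\perp$, and $ar\in I$ by Proposition \ref{prop:supply}. Taking the greatest common divisor over all lifts proves the claim.

For a complex $E$ there is a spectral sequence
\[
\bigoplus_i\Ext^a\big(H^i(E),H^{i+b}(E)\big)\ \Longrightarrow\ \Ext^{a+b}(E,E).
\]
Its terms vanish unless $0\leq a\leq2$, so the term with $(a,b)=(1,0)$ survives. Hence $\sum_id(H^i(E))\leq d(E)$.

Regard each nonzero sheaf $H^i(E_j)$ as a constant family with sign $(-1)^i$. The total defect is at most $d$, and the signed sum of the ranks lies in $I$. We add Lagrangian families with suitable signs so that the ranks cancel. This does not change the total defect, and by Corollary \ref{cor:zero} it does not change the total class. The Balancing principle \ref{principle} now gives the result.
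\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:OG}]
The first assertion is Proposition \ref{prop:several} with $k=1$. The second follows because all ranks are divisible by $r$.
\end{proof}

\section{Applications}\label{s:app}

Let $M$ be a moduli space on $(X,\alpha)$. The Chern character of a quasi-universal family gives a cycle $Z\in\CH^2(M\times X)_\Q$ such that $Z_*[E]$ has class $c(E)$ for all $E\in M$. The Mukai homomorphism is a Hodge isometry \cite{Yos06,BM14}, so $\sigma_M:=Z^*\sigma_X$ is a symplectic form on $M$. We also use the following result of Marian--Zhao. Its proof rests on Markman's formula for the diagonal of $M$, established in the twisted case in \cite{Bul20}.

\begin{theorem}[\cite{MZ20}; see \cite{Bul20,CLZZ} for the twisted case]\label{thm:MZ}
If $E,E'\in M$ satisfy $c(E)=c(E')$, then $E$ and $E'$ are rationally equivalent in $M$.
\end{theorem}

Indeed, the formula expresses the class of the point $E$ as $c_{2n}(-R\mathcal Hom(E,\sU))$, where $\sU$ is the twisted universal object. This depends only on the class of $E$ in $K_0(X,\alpha)_\Q$, which is determined by $v$ and $c(E)$.

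The next lemma is the incidence construction of \cite{OG13,SYZ20}, with an additional factor.

\begin{lemma}\label{lem:incidence}
Let $M$ and $M_0$ be moduli spaces on $(X,\alpha)$ of dimensions $2n$ and $2n_0$, with Mukai vectors $v$ and $v_0$. We also allow $M_0$ to be the point given by the zero object. Assume that $m(\alpha)r$ divides $\rk v+\rk v_0$, and put $N=n+n_0$. Then there are a smooth projective variety $R$ and generically finite surjective morphisms
\[
(p,p_0)\colon R\to M\times M_0,\qquad q=(q_1,\dots,q_N)\colon R\to X^N
\]
such that
\begin{equation}\label{eq:incidence}
c(p(z))+c(p_0(z))=\sum_j[q_j(z)]\ \text{ for all }z\in R,\qquad p^*\sigma_M+p_0^*\sigma_{M_0}=\sum_jq_j^*\sigma_X .
\end{equation}
\end{lemma}

\begin{proof}
The equation $c(E)+c(E_0)=\sum[x_j]$ defines a countable union of closed subsets of $M\times M_0\times X^N$. By Proposition \ref{prop:several} this union surjects onto $M\times M_0$, hence so does one of its components. We cut this component down to dimension $2N$ by general hyperplane sections and resolve its singularities. This gives $R$, with $(p,p_0)$ generically finite and surjective. The second identity in \eqref{eq:incidence} follows from the first by Mumford's theorem \cite{Mum69}. Its left hand side is generically nondegenerate, so $q$ is generically finite and surjective as well.
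\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:voisin}]
In case (1), let $M_0$ be a point and $n_0=0$. If we are not in case (1), choose $0<k<m(\alpha)$ such that $m(\alpha)r$ divides $\rk v+kr$. Let $D\in\NS(X)$ be primitive and put $v_0=k(r,\xi,0)+(0,D,s)$. This vector is primitive, and we can choose $s$ so that $0\leq v_0^2<2kr$. Let $M_0$ be a moduli space of sheaves with Mukai vector $v_0$. Then $n_0\leq kr\leq(m(\alpha)-1)r$. In both cases it suffices to prove Voisin's conjecture in every codimension $i\leq n-n_0$.

Take $R$ as in Lemma \ref{lem:incidence}, and let $R^\circ$ be the open subset where $(p,p_0)$ and $q$ are \'etale. For $0\leq j\leq N$ put
\[
\psi_j=(q_{j+1},\dots,q_N,p_0)\colon R\to X^{N-j}\times M_0 .
\]
We construct constant cycle curves $C_1,\dots,C_N\subset X$ and irreducible nonempty open subsets
\[
Z_j\subset R^\circ\cap q^{-1}\big(C_1^{\rm reg}\times\dots\times C_j^{\rm reg}\times X^{N-j}\big)
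\]
with the following properties. If $Y_j$ is the closure of $p(Z_j)$, then $p$ is a smooth morphism from $Z_j$ to the smooth locus of $Y_j$. Moreover $\psi_j|_{Z_j}$ has constant rank. Both properties can always be achieved by shrinking $Z_j$, and we start from an open subset $Z_0\subset R^\circ$. Given $Z_j$ with $j<N$, the set $q_{j+1}(Z_j)$ is open in $X$. By Theorem \ref{thm:orbit} it meets a constant cycle curve $C_{j+1}$. We take for $Z_{j+1}$ a suitable open subset of a component of $Z_j\cap q_{j+1}^{-1}(C_{j+1}^{\rm reg})$.

The subvariety $Z_{j+1}$ has codimension one in $Z_j$, and $Z_j\to Y_j$ is equidimensional. So the codimension of $Y_j$ in $M$ increases by at most one at each step. We have $Y_0=M$ and $\dim Y_N\leq N$, that is, $\codim Y_N\geq n-n_0$. Hence every $i$ with $0\leq i\leq n-n_0$ is the codimension of some $Y_j$.

Fix such a $j$ and a point $z\in Z_j$. We identify $T_zR$ with the orthogonal sum $TM\oplus TM_0$ and put $V=T_zZ_j$. By \eqref{eq:incidence}, the symplectic orthogonal $V^\perp$ is the kernel of $d(q_{j+1},\dots,q_N)$ on $V$. The tangent space of $Y_j$ at $p(z)$ is the projection of $V$ to $TM$. So a vector $a\in TM$ is orthogonal to it if and only if $(a,0)\in V^\perp$, that is, if and only if $(a,0)$ lies in the kernel of $d\psi_j|_V$. This kernel therefore has dimension $\codim Y_j=i$.

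It follows that the fibres of $\psi_j|_{Z_j}$ have dimension $i$. On each of them $p_0$ is constant, so $p$ is quasi-finite. On each of them $c\circ p$ is also constant, by \eqref{eq:incidence} and the choice of the curves. By Theorem \ref{thm:MZ}, their images are constant cycle subvarieties of dimension $i$, and they sweep out $Y_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surface}]
The first assertion is Lemma \ref{lem:incidence} with $M_0$ a point. Let $z\in R$ be general, and choose smooth hyperplane sections $D_j\subset X$ through the points $q_j(z)$. The component of $q^{-1}(D_1\times\dots\times D_n)$ through $z$ is mapped by $p$ onto a Lagrangian subvariety through $p(z)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:filtrations}]
By \cite[Corollary 1.3]{LL26}, which builds on \cite{CLZZ}, the statement holds for all $M$ as soon as some stable twisted bundle of rank $r$ lies on a constant cycle Lagrangian of its moduli space. By \cite[Lemma 2.3]{LL26} there is a nonempty smooth projective moduli space consisting of stable twisted bundles of rank $r$. If it is a point, there is nothing to prove. Otherwise we apply Theorem \ref{thm:voisin}(1) to it, with $i$ equal to half its dimension.
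\end{proof}

\begin{remark}\label{rem:limit}
Proposition \ref{prop:supply} alone cannot remove the factor $m(\alpha)$. Let $\ell$ be an odd prime and let $\NS(X)=\Z H$ with $H^2=2\ell$. Let $\alpha$ have order $\ell$ and a lift $\xi$ with $\xi\cdot H=0$ and $\ell\nmid\xi^2$, so that $m(\alpha)=\ell$. Over $\Q$, the lattice \eqref{eq:lattice} is the sum of a hyperbolic plane and $\langle2\ell\rangle$. So a vector $u$ orthogonal to a nonzero isotropic vector has $u^2=2\ell t^2$ with $t\in\Q$, and thus $\ell$ divides $u^2$. If $\rk u=k\ell$, then $u^2\equiv k^2\xi^2\pmod\ell$, which forces $\ell^2\mid\rk u$. On the other hand, by the proof of Proposition \ref{prop:several}, a single Lagrangian family of rank not divisible by $\ell^2$ would give \eqref{eq:OG} for all objects on this twisted surface.
\end{remark}

\end{document}
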